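\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\qd}{{[1]}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\ran}[1]{\mathrm{ran}(#1)}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}

\numberwithin{equation}{section}

\begin{document}

\title[Negative spectrum of $\delta'$-interactions]{The negative spectrum of Schr\"odinger operators\\ with $\delta'$-interactions: a short proof}
\author{Claude}
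\date{Autonomous unpublished manuscript}


\begin{abstract}
Eckhardt, Kostenko, Malamud and Teschl showed that, for a $\delta'$-interaction on the line whose strength is a singular measure, the dimension of the negative spectral subspace equals the number of points in the support of the negative part of that measure. We give a short, self-contained proof of this theorem in full generality. It is based on the density of quasi-derivatives in a weighted $L^2$ space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about the operator $\rH$ generated in $L^2(\R)$ by the expression
\begin{equation}\label{eq:DE}
 -\frac{d}{dx}\frac{d}{dP(x)},\qquad P(x)=x+\nu(x),
\end{equation}
where $d\nu$ is a locally finite signed measure, singular with respect to the Lebesgue measure. A point mass $\beta$ of $d\nu$ at $x_0$ imposes the conditions
\[
 f'(x_0+)=f'(x_0-),\qquad f(x_0+)-f(x_0-)=\beta f'(x_0+),
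\]
which define a $\delta'$-interaction of strength $\beta$ (see \cite{aghh}). Eckhardt, Kostenko, Malamud and Teschl \cite{EKMT} proposed \eqref{eq:DE} as the definition of a $\delta'$-interaction of arbitrary singular strength. The central result of their study of this model, \cite[Theorem~5.1]{EKMT}, is the formula
\begin{equation}\label{eq:main}
 \dim\ran{\chi_{(-\infty,0)}(\rH)}=\#\supp{d\nu_-},
\end{equation}
where $d\nu_-$ is the negative part of $d\nu$ and both sides may be infinite.

For point interactions, \eqref{eq:main} is due to Goloshchapova and Oridoroga \cite{GO} and to Kostenko and Malamud \cite{KM}, who used boundary triplets and Jacobi matrices. Results for compact sets of Lebesgue measure zero were obtained by Nizhnik \cite{niz} and by Brasche and Nizhnik \cite{BN}. The only proof of the general case that we know of is the one in \cite{EKMT}. It takes self-adjointness from Weyl's alternative for measure coefficients \cite{ET} and reduces the problem to semibounded operators. It then works with a closed quadratic form, which is identified with $\rH$ through a Glazman--Povzner--Wienholtz type theorem. The upper bound comes from a finite rank perturbation. The lower bound comes from explicit test functions, in three cases according to the type of $d\nu_-$.

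Our aim is to prove \eqref{eq:main} without any of these steps. In terms of the quasi-derivative $g=df/dP$, the energy $(\rH f,f)$ is $\int|g|^2dP$, and the number of negative squares of this form on $L^2(\R;|dP|)$ is plainly $\#\supp{d\nu_-}$. The obstacle is that $g$ is not arbitrary: it must be regular, and $f$ has compact support only if $\int g\,dP=0$. We observe that both restrictions disappear on taking the closure in $L^2(\R;|dP|)$, because $|dP|$ has infinite mass. We therefore never leave the operator domain, and neither semiboundedness nor the type of $d\nu$ plays a role.

Section~\ref{sec:def} defines $\rH$ and contains the two lemmas we need. Section~\ref{sec:sa} proves self-adjointness directly, so that no Sturm--Liouville theory has to be quoted. Formula \eqref{eq:main} is Theorem~\ref{th:kappa} in Section~\ref{sec:neg}. Only basic facts on measures and distributions and the spectral theorem are used. The results of \cite{EKMT} on potentials, spectral asymptotics and discreteness are not considered here.

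\section{The operator and its quasi-derivatives}\label{sec:def}

The following assumption is in force throughout.

\begin{hypothesis}\label{hyp}
The function $\nu:\R\to\R$ is locally of bounded variation, the measure $d\nu$ is singular with respect to the Lebesgue measure, and $dP=dx+d\nu$.
\end{hypothesis}

In particular, the total variation of $dP$ is $|dP|=dx+|d\nu|$.

As in \cite{EKMT}, the domain of $\rH$ consists of all $f\in L^2(\R)$ whose distributional derivative is a measure of the form
\begin{equation}\label{eq:qd}
 df=f^\qd\,dP,\qquad f^\qd\in AC_\loc(\R),\quad (f^\qd)'\in L^2(\R),
\end{equation}
and $\rH f=-(f^\qd)'$. The \emph{quasi-derivative} $f^\qd$ is determined by $f$, since it is continuous and $|dP|\ge dx$. We always take $f$ to be left-continuous.

\begin{lemma}\label{lem:energy}
For every $f\in\dom{\rH}$ there are sequences $a_n\to-\infty$ and $b_n\to+\infty$ such that
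\begin{equation}\label{eq:energy}
 (\rH f,f)=\lim_{n\to\infty}\int_{[a_n,b_n)}|f^\qd|^2\,dP.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=f^\qd$. Integration by parts gives
\[
 -\int_a^b g'\,\overline{f}\,dx=\int_{[a,b)}|g|^2\,dP-g(b)\overline{f(b)}+g(a)\overline{f(a)}.
\]
Since $|g(x)|\le|g(0)|+|x|^{1/2}\|g'\|_{L^2}$ and $f\in L^2(\R)$, the function $|gf|^2/(1+|x|)$ is integrable. As $1/(1+|x|)$ is not integrable near $-\infty$ or near $+\infty$, the product $gf$ tends to zero along some sequences $a_n\to-\infty$ and $b_n\to+\infty$.
\end{proof}

Next, set
\[
 \cG=\Big\{g\in C_c^\infty(\R):\ \int_\R g\,dP=0\Big\},\qquad f_g(x)=\int_{(-\infty,x)}g\,dP,\quad g\in\cG.
\]
Each $f_g$ is bounded and has compact support. Hence it belongs to $\dom{\rH}$, with $f_g^\qd=g$, and \eqref{eq:energy} reads
\begin{equation}\label{eq:form}
 (\rH f_g,f_g)=\int_\R|g|^2\,dP,\qquad g\in\cG.
\end{equation}
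Since $\cG$ is the kernel of the linear functional $dP$ on $C_c^\infty(\R)$, linear algebra shows that
\begin{equation}\label{eq:ann}
 \text{\emph{every distribution that vanishes on $\cG$ is a constant multiple of $dP$.}}
\end{equation}

\begin{lemma}\label{lem:dense}
The space $\cG$ is dense in $L^2(\R;|dP|)$.
\end{lemma}

\begin{proof}
Let $h\in L^2(\R;|dP|)$ be orthogonal to $\cG$. By \eqref{eq:ann}, we have $\overline{h}\,|dP|=c\,dP$ for some $c\in\C$. Taking total variations gives $|h|=|c|$ almost everywhere with respect to $|dP|$. Since $|dP|(\R)=\infty$ and $h$ is square integrable, $c=0$, and so $h=0$.
\end{proof}

\begin{remark}
For compactly supported $f$, identity \eqref{eq:energy} is \cite[Lemma~4.3(i)]{EKMT}. The passage from $f$ to $f^\qd$ is the known link between $\delta'$-interactions and strings (see \cite{AN}, \cite{KM}, \cite[Section~8]{EKac}), and \eqref{eq:form} has a counterpart for strings in \cite[Corollary~3.3]{EKdis}. Lemma~\ref{lem:dense} is an instance of the textbook fact that an unbounded linear functional has a dense kernel.
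\end{remark}

\section{Self-adjointness}\label{sec:sa}

The next theorem is needed only to give a meaning to the left-hand side of \eqref{eq:main}.

\begin{theorem}\label{th:sa}
The operator $\rH$ is self-adjoint.
\end{theorem}

\begin{proof}
Suppose that $u,v\in L^2(\R)$ satisfy $(u,\rH f)=(v,f)$ for all $f\in\dom{\rH}$, and put $w(x)=-\int_0^xv(t)\,dt$. For $g\in\cG$, take $f=f_{\overline{g}}=\overline{f_g}$ and integrate by parts:
\[
 -\int_\R u\,g'\,dx=\int_\R v\,f_g\,dx=\int_\R w\,g\,dP.
\]
Thus the distribution $u'-w\,dP$ vanishes on $\cG$, and \eqref{eq:ann} gives $u'=(w+c)\,dP$ for some $c\in\C$. This says that $u\in\dom{\rH}$ and $\rH u=v$.

The case $u=0$ shows that $\dom{\rH}$ is dense, and the general case then shows that $\rH^*\subseteq\rH$. Conversely, $(\rH f,f)$ is always real by Lemma~\ref{lem:energy}, so $\rH\subseteq\rH^*$.
\end{proof}

\begin{remark}
Theorem~\ref{th:sa} is contained in \cite[Corollary~3.5]{EKMT}; for point interactions it goes back to \cite{BSW}. The scheme of the proof is the usual one. Together with the estimate of the boundary terms in Lemma~\ref{lem:energy}, it parallels the argument given for strings in \cite[Proposition~3.1]{EKdis}.
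\end{remark}

\section{Negative spectrum}\label{sec:neg}

Let $\Sigma_-=\supp{d\nu_-}$ be the topological support of the negative part of $d\nu$. Because $d\nu$ is singular, $d\nu_-$ is also the negative part of $dP$. Thus, if $\Omega_-$ is the negative set in a Hahn decomposition of $dP$, then:
\begin{itemize}
\item[(a)] $dP$ is a nonnegative measure on $\R\setminus\Sigma_-$;
\item[(b)] $dP(U\cap\Omega_-)<0$ for every bounded open set $U$ that meets $\Sigma_-$.
\end{itemize}
We consider the following two quantities, with values in $\N_0\cup\{\infty\}$:
\[
 \kappa_-(d\nu)=\#\Sigma_-,\qquad \kappa_-(\rH)=\dim\ran{\chi_{(-\infty,0)}(\rH)}.
\]
In \cite{EKMT}, $\kappa_-(d\nu)$ is defined to be $\infty$ when $d\nu_-$ is not pure point. The two definitions agree, since a measure with finite support is pure point.

Call a subspace $L\subseteq\dom{\rH}$ \emph{negative} if $(\rH f,f)<0$ for all nonzero $f\in L$. The variational principle
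\begin{equation}\label{eq:var}
 \kappa_-(\rH)=\sup\{\dim L:\ L\ \text{is negative}\}
\end{equation}
does not require semiboundedness. Indeed, the projection $\chi_{(-\infty,0)}(\rH)$ is injective on every negative subspace. On the other hand, the ranges of $\chi_{[-n,0)}(\rH)$, $n\in\N$, are increasing negative subspaces whose union is dense in the range of that projection.

\begin{theorem}[{\cite[Theorem~5.1]{EKMT}}]\label{th:kappa}
Under Hypothesis~\ref{hyp},
\[
 \kappa_-(\rH)=\kappa_-(d\nu).
\]
\end{theorem}

\begin{proof}
Suppose that $\Sigma_-$ has exactly $N<\infty$ points. Every subspace of $\dom{\rH}$ of dimension greater than $N$ contains some $f\neq0$ such that $f^\qd$ vanishes on $\Sigma_-$. By (a) and Lemma~\ref{lem:energy}, $(\rH f,f)\ge0$, so this subspace is not negative. Hence $\kappa_-(\rH)\le\kappa_-(d\nu)$.

Conversely, take any $N$ distinct points of $\Sigma_-$. By (b), there are disjoint bounded Borel sets $E_1,\dots,E_N$ with $dP(E_k)<0$. For $g_k=\chi_{E_k}$, the Hermitian matrix
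\[
 \Big(\int_\R g_j\,\overline{g_k}\,dP\Big)_{j,k=1}^N
\]
is diagonal and negative definite. Its entries depend continuously on the functions $g_k\in L^2(\R;|dP|)$. So by Lemma~\ref{lem:dense} it is also negative definite for some $g_1,\dots,g_N\in\cG$. By \eqref{eq:form}, the functions $f_{g_1},\dots,f_{g_N}$ are then linearly independent and span a negative subspace. Hence $\kappa_-(\rH)\ge N$, and therefore $\kappa_-(\rH)\ge\kappa_-(d\nu)$.
\end{proof}

\begin{remark}
The use of test functions and \eqref{eq:var} for the lower bound follows \cite{BN} and \cite{EKMT}. In \cite{BN} the test functions are piecewise quadratic and attached to isolated points of the support. In \cite{EKMT} they lie in the form domain, and a piecewise constant quasi-derivative is tuned to satisfy $\int g\,dP=0$. Here Lemma~\ref{lem:dense} replaces these constructions. That a continuous form has equally many negative squares on a dense subspace is a standard fact about indefinite inner products (see \cite{bog}).
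\end{remark}

\begin{remark}
We used only that $\supp{dP}=\R$, so that $f^\qd$ is well defined, and that $|dP|(\R)=\infty$. The same proofs thus show that $\rH$ is self-adjoint with $\kappa_-(\rH)=\#\supp{dP_-}$ for every locally finite signed measure $dP$ with these two properties, singular or not. For $dP=dx/p$, this should be compared with M\"oller's theorem \cite{moe} that a Sturm--Liouville operator is unbounded from below if $p<0$ on a set of positive measure.
\end{remark}

The method also yields the following consequence, \cite[Corollary~5.6]{EKMT}, without perturbation theory.

\begin{corollary}
If $\rH$ is lower semibounded, then $\Sigma_-$ has no finite accumulation point.
\end{corollary}

\begin{proof}
Let $\rH\ge-C$ with $C>0$, and let $I$ be a bounded open interval containing two points of $\Sigma_-$. Write $\|\cdot\|$ for the norm of $L^2(I;|dP|)$. If $g\in\cG$ has support in $I$, then $f_g$ vanishes outside $I$ and $|f_g|^2\le|dP|(I)\,\|g\|^2$. So \eqref{eq:form} gives
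\begin{equation}\label{eq:lsb}
 \int_I|g|^2\,dP\ge-C\,|I|\,|dP|(I)\,\|g\|^2.
\end{equation}
As in the proof of Lemma~\ref{lem:dense}, every element of $L^2(I;|dP|)$ orthogonal to all such $g$ is a multiple of the sign $dP/|dP|$. Hence \eqref{eq:lsb} extends to all $g\in L^2(I;|dP|)$ with $\int_Ig\,dP=0$.

By (b), there are disjoint Borel sets $E_1,E_2\subseteq I\cap\Omega_-$ with $dP(E_k)<0$. For $g=\chi_{E_1}/dP(E_1)-\chi_{E_2}/dP(E_2)$, the left-hand side of \eqref{eq:lsb} is $-\|g\|^2<0$. Therefore $C\,|I|\,|dP|(I)\ge1$, which fails for all sufficiently short intervals around any given point.
\end{proof}

\end{document}
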